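\documentclass[12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\allowdisplaybreaks

\begin{document}

\title{Complete asymptotic freedom for topologically massive gluons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We carry out the full one loop renormalization of four dimensional
Yang-Mills theory with a $B\wedge F$ mass term, for any simple gauge
group. The known coefficient $14/3$ of the gauge beta function holds at
a single scale only, because the magnetic moment of $B$ runs and a
potential for $B$ is generated. We obtain the beta functions of all
couplings and masses, and prove that there are trajectories on which all
couplings are asymptotically free. Without quarks they exist for
$SU(3)$, where $14/3$ is replaced by $5.37$, and for $SU(N)$ with $N$
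large, where it is replaced by about $7.9$. With $5N$ quark flavors they
exist for every $N\geq6$, with a positive quartic potential. On each of
them the topological mass vanishes at short distances.
\end{abstract}

\section{Introduction}
A gluon mass is a useful way of describing the strong interactions at
long distances~\cite{Cornwall}. A model of such a mass should leave color
unbroken, and its interactions should die away at short distances. The
first requirement is met by the topological mechanism~\cite{ABL}, in
which the gauge field mixes with an antisymmetric tensor $B_{\mu\nu}$
through a term $mB\wedge F$. Its non-Abelian
versions~\cite{HL,Lahiri} continue to be applied to the quark-gluon
plasma~\cite{QGP}.

The second requirement was studied by Mukhopadhyay and
Lahiri~\cite{ML}. For $SU(N)$ they obtained the one loop running of
$\alpha=g^2/4\pi$,
\begin{equation}
\frac{d\alpha}{d\ln Q}=-bN\frac{\alpha^2}{2\pi}\,,\qquad b=\frac{14}{3}\,,
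\label{ml}
\end{equation}
to be compared with $b=11/3$ in Yang-Mills theory. They did not compute
diagrams with external $B$ lines, and left the running of $m$ open. But
a theory is free at short distances only if all its couplings vanish
there, including those forced on it by counterterms. The usual test is
to look for fixed flows, on which the ratios of the couplings stay
constant~\cite{CEL}.

Closely related models fail this test. Avdeev and Chizhov~\cite{AC} found
that tensor matter anti-screens an Abelian charge, but found no real
fixed flow for its self-couplings. For $O(M)$ symmetric adjoint scalars
at large $N$, the fixed flows of Flodgren and Sundborg~\cite{FS} need
$M\geq406$, where the gauge coupling grows. Two other calculations are
close to ours. Ref.~\cite{RV} renormalizes an Abelian tensor with an
arbitrary magnetic moment. Ref.~\cite{Capri} renormalizes a model of the
gluon mass whose tensor fields have no magnetic moment, and have
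anticommuting partners that cancel their effect on $b$.

Here we calculate all one loop divergences of the model of
Ref.~\cite{ML}, with the required counterterms included as couplings. We
will find $b=\frac83+2k^2$, where the magnetic moment $k$ of the tensor
is a running coupling, and Eq.~(\ref{ml}) corresponds to $k=1$. We then
show that the full system has real fixed flows, and find how $m$ runs
along them.

\section{Lagrangian for the model}\label{model}
We work in Euclidean space and scale $g$ out of the fields. The
Lagrangian of Ref.~\cite{ML}, before the Yang-Mills gauge is fixed, is
\begin{equation}
g^2\mathscr L=\frac14F_{\mu\nu}^2+\frac1{12}H_{\mu\nu\lambda}^2
+\frac1{2\eta}(D_\mu B_{\mu\nu})^2
+\frac{im}{2}F_{\mu\nu}\cdot\tilde B_{\mu\nu}\,,\qquad\eta=1\,.
\label{L0}
\end{equation}
Here $H$ is the cyclic sum of $D_\mu B_{\nu\lambda}$ and $\tilde B$ is the
dual of $B$. The gauge group may be any compact simple group. A hat
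denotes the adjoint action, so that $D_\mu=\partial_\mu+\hat A_\mu$ and
$\Tr\hat\xi\hat\zeta=-C_A\,\xi\cdot\zeta$.

Let $\Sigma^I_{\mu\nu}$, $I=(i,\bar\imath)$, be the three self-dual and three
anti-self-dual 't~Hooft symbols. The two triplets commute as matrices,
$\Sigma^I_{\mu\nu}\Sigma^J_{\mu\nu}=4\delta^{IJ}$, and within each triplet
\begin{equation}
\Sigma^i_{\mu\nu}\Sigma^j_{\mu\rho}
=\delta_{ij}\delta_{\nu\rho}+\epsilon_{ijl}\Sigma^l_{\nu\rho}\,.
\label{sig}
\end{equation}
We set $\epsilon_{IJK}=0$ unless all indices are in the same triplet, and
write
\begin{equation}
F_{\mu\nu}=\Sigma^I_{\mu\nu}F_I\,,\quad
\tilde B_{\mu\nu}=\tfrac1{\sqrt2}\Sigma^I_{\mu\nu}\phi_I\,,\quad
\phi=(X,Y)\,,\quad C_I=\tfrac12\epsilon_{IJK}[\phi_J,\phi_K]\,.
\end{equation}
Sums over $I$ are implied, as in $F^2=F_I\cdot F_I$. The operator
$(\mathcal J\xi)_{\nu I}=\epsilon_{IJK}\Sigma^K_{\nu\mu}\xi_{\mu J}$ obeys
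\begin{equation}
\mathcal J^2=2+\mathcal J\,,\qquad D\phi\cdot\mathcal JD\phi=4F\cdot C\,,
\label{J}
\end{equation}
the latter up to a total derivative. The second and third terms of
Eq.~(\ref{L0}) add up to $\frac12D\phi\cdot(1+\mathcal J)D\phi$. So
Eq.~(\ref{L0}) is the case $k=1$, $V=0$ of
\begin{gather}
g^2\mathscr L=F^2+\tfrac12(D\phi)^2+2F\cdot w+V\,,\label{L}\\
w=\bar m\phi+kC\,,\qquad \bar m=\frac{im}{\sqrt2}\,,\qquad
V=\tfrac12M^2\phi^2+\tfrac13h\,\phi\cdot C+V_4(\phi)\,,\nonumber
\end{gather}
where $V_4$ is quartic. We often write $\kappa=k^2$, and we allow $n_f$
minimally coupled massless Dirac quarks of index $T_F$.

Parity exchanges $X$ and $Y$. The terms of dimension four are also
invariant under $X\to-X$ and $Y\to-Y$ separately, and we impose these
symmetries on $V_4$. The reflections are broken only by the dimensionful
parameters $\bar m$ and $h$, so they also constrain the counterterms of
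dimension four. They forbid Yukawa couplings, as well as the $XY$ kinetic
term which would shift $\eta$ from 1. Also, the adjoint representation
occurs exactly once in its own antisymmetric square. Therefore
Eq.~(\ref{L}) contains every bosonic term allowed by symmetry and power
counting.

\section{One loop divergences}\label{loop}
We shift $A\to A+\mathcal A$, $\phi\to\phi+\varphi$, and add the gauge
fixing term $\frac12(D_\mu\mathcal A_\mu+[\phi_I,\varphi_I])^2$. The ghost
operator is $-D^2+S$, where $S=S_++S_-$, $S_+=-\hat X_i\hat X_i$ and
$S_-=-\hat Y_i\hat Y_i$. We need the symmetric matrices
\begin{equation}
W=\frac{\partial w}{\partial\phi}=\bar m+kW_0\,,\qquad
(W_0)_{IJ}=-\epsilon_{IJK}\hat\phi_K\,,\qquad G=W^2\,.
\end{equation}
In the $X$ block $(W_0^2)_{ij}=\delta_{ij}S_++\hat X_j\hat X_i$. Hence the
traces of $G$ over the two triplets, and its antisymmetric part, are
\begin{equation}
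G_\pm=3\bar m^2+2\kappa S_\pm\,,\qquad
\epsilon_{IJK}G_{IJ}=-\hat\gamma_K\,,\qquad\gamma=4\bar mk\phi+\kappa C\,.
\end{equation}
The symmetries also allow us to define two numbers $\ell$ and $\theta$,
linear in $V_4$, by
\begin{equation}
\epsilon_{IJK}f^{abc}\frac{\partial^2V_4}{\partial\phi^a_I\partial\phi^b_J}
=C_A\ell\,C^c_K\,,\qquad \Tr V_4''=C_A\theta\,\phi^2\,.
\label{ell}
\end{equation}

The part of $g^2\mathscr L$ quadratic in the fluctuations is
\begin{align}
&\tfrac12(D_\mu\mathcal A_\nu)^2+\tfrac12(D\varphi)^2
+\tfrac12\mathcal A_\mu\cdot\big[\delta_{\mu\nu}S
-\Sigma^I_{\mu\nu}(2\hat F_I+\hat w_I)\big]\mathcal A_\nu
-2\mathcal A_\nu\cdot(D_\nu\hat\phi_I)\varphi_I\nonumber\\
&\quad+\tfrac12\varphi_I\cdot\big[V''_{IJ}-\hat\phi_I\hat\phi_J
-2k\epsilon_{IJK}\hat F_K\big]\varphi_J
+\Sigma^I_{\mu\nu}D_\mu\mathcal A_\nu\cdot W_{IJ}\varphi_J\,.
\end{align}
We absorb the last term into an antisymmetric connection $\Gamma_\mu$,
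whose only blocks are
$(\Gamma_\mu)_{J\nu}=\frac12W_{JI}\Sigma^I_{\mu\nu}$ and minus its
transpose. The fluctuation operator is then $-(D-\Gamma)^2+E$, with
\begin{align}
E_{\mu\nu}&=\delta_{\mu\nu}\big(S-\tfrac14G_+-\tfrac14G_-\big)
-\Sigma^I_{\mu\nu}\big(2\hat F+\hat w-\tfrac14\hat\gamma\big)_I\,,\nonumber\\
E_{\nu I}&=-\big[(2+\tfrac k2\mathcal J)D\hat\phi\big]_{\nu I}\,,\\
E_{IJ}&=V''_{IJ}-G_{IJ}-\hat\phi_I\hat\phi_J-2k\epsilon_{IJK}\hat F_K\,.\nonumber
\end{align}
Its curvature is $\Omega_{\mu\nu}=\hat F_{\mu\nu}-D_\mu\Gamma_\nu
+D_\nu\Gamma_\mu+[\Gamma_\mu,\Gamma_\nu]$. For operators of this form,
't~Hooft's formula~\cite{tH} gives the sum of all one loop divergences.
It says that, up to a rescaling of the fields,
$16\pi^2\,d\mathscr L/d\ln Q=\mathcal D$, where
\begin{equation}
\mathcal D=\tfrac12\Tr E^2+\tfrac1{12}\Tr\Omega_{\mu\nu}\Omega_{\mu\nu}
-\Tr S^2+\tfrac23C_AF^2-\tfrac83T_Fn_fF^2\,.
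\label{thooft}
\end{equation}
The third and fourth terms are due to the ghosts, and the last to the
quarks.

The vector, mixed and tensor blocks contribute to $\frac12\Tr E^2$, in
this order,
\begin{align}
&2\Tr\big(S-\tfrac14G_+-\tfrac14G_-\big)^2
+2C_A\big(2F+w-\tfrac14\gamma\big)^2,\\
&C_A\big[(4+\tfrac12\kappa)(D\phi)^2+(8k+\kappa)F\cdot C\big],\\
&\tfrac12\Tr(V''-G)^2+\tfrac12\Tr S^2\nonumber\\
&\qquad+C_A\big[\phi\cdot V'-w^2+4\kappa F^2
+2kF\cdot\big((1+\ell)C+2h\phi-\gamma\big)\big].
\end{align}
The second expression uses Eq.~(\ref{J}). The third uses Eq.~(\ref{ell})
and the identities $-\Tr(V''_{IJ}\hat\phi_J\hat\phi_I)=C_A\phi\cdot V'$ and
$-\Tr(G_{IJ}\hat\phi_J\hat\phi_I)=C_Aw^2$, which follow from the gauge
invariance of $V$ and the covariance of $w$.

Next we take $\frac1{12}\Tr\Omega^2$. The square of $\hat F_{\mu\nu}$ gives
$-\frac{10}3C_AF^2$. The off-diagonal blocks, which contain $D\Gamma$, give
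\begin{equation}
-C_A\kappa\big[\tfrac12(D\phi)^2+\tfrac13F\cdot C\big]\,.
\end{equation}
The commutator has the blocks
\begin{align}
[\Gamma_\mu,\Gamma_\nu]_{\rho\sigma}&=-\tfrac14
\big(\Sigma^I_{\mu\rho}\Sigma^J_{\nu\sigma}
-\Sigma^I_{\nu\rho}\Sigma^J_{\mu\sigma}\big)G_{IJ}\,,\nonumber\\
[\Gamma_\mu,\Gamma_\nu]_{LL'}&=-\tfrac12\Sigma^K_{\mu\nu}
\epsilon_{IJK}W_{LI}W_{JL'}\,.
\end{align}
Their cross terms with $\hat F_{\mu\nu}$ give $-\frac13C_AF\cdot\gamma$ and
$\frac13C_AF\cdot(\gamma-2\kappa C)$ respectively. By Eq.~(\ref{sig}),
their squares together give
\begin{equation}
-\tfrac18C_A\gamma^2-\tfrac18\Tr(G_+^2+G_-^2)+\tfrac1{12}\Tr G_+G_-\,.
\end{equation}
The sum of all these contributions is
\begin{align}
\mathcal D/C_A={}&2bF^2+4(D\phi)^2+2k(9-k-\kappa+\ell)F\cdot C\nonumber\\
&+\big[8\bar m(1-k-\kappa)+4kh\big]F\cdot\phi+\phi\cdot V'+U\,,\label{D}\\
C_AU={}&\tfrac12\Tr(V''-G)^2
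+\Tr\big[\tfrac32S^2-S(G_++G_-)+\tfrac13G_+G_-\big]
+C_A\,w\cdot(w-\gamma)\,,\label{U}
\end{align}
where
\begin{equation}
b=\frac83+2k^2-\frac{4T_Fn_f}{3C_A}\,.
\label{b}
\end{equation}

For $k=1$ and $n_f=0$ this reproduces Eq.~(\ref{ml}). We can also check
$U$ in a different gauge. For $k=1$ and $V=0$, a constant $X$ with $Y=A=0$
solves the field equations. In Landau gauge, integrating out $\varphi$
leaves the mass matrix $-2\bar m^2+\bar mZ+Znn^TZ$ for the transverse
gluons, where $Z=\Sigma^i\hat X_i$ and $n$ is the unit momentum. Half the
transverse trace of its square, averaged over $n$, is
$\frac12\Tr S^2-C_A(\bar mX\cdot C+\bar m^2X^2)$ plus a constant, in
agreement with Eq.~(\ref{U}).

\section{Beta functions}\label{beta}
Let a dot denote $d/dt$, where $dt=g^2C_A\,d\ln Q/16\pi^2$. We compare
Eq.~(\ref{D}) with Eq.~(\ref{L}). The first two terms give
$\dot\alpha=-2b\alpha$ and the field rescaling $\dot\phi=(4-b)\phi$. The next
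two then give $\dot k$ and $\dot{\bar m}$, and the rest gives
$\dot V=(b-3)\phi\cdot V'-2bV+U$. We expand this using
\[
V''-G=M^2-\bar m^2+(h-2\bar mk)W_0+\mathcal E\,,\qquad
\mathcal E=V_4''-\kappa W_0^2\,,
\]
with $\Tr W_0^2=2C_A\phi^2$,
$\Tr W_0\mathcal E=C_A(\ell-\kappa)\phi\cdot C$ and
$\Tr\mathcal E=C_A(\theta-2\kappa)\phi^2$. Writing $\sigma=2b-12$, we
obtain the complete set of one loop equations,
\begin{align}
\dot\alpha&=-2b\alpha\,,\qquad\qquad\dot k=k\,(1-k-k^2+\ell)\,,\label{k}\\
\dot V_4&=\sigma V_4+\frac1{C_A}\Big[\tfrac12\Tr\mathcal E^2
+(\tfrac32-2\kappa)\Tr S^2+\tfrac43\kappa^2\Tr S_+S_-\Big]
+\kappa(1-k)C^2,\label{V4}\\
\dot{\bar m}&=-(b+4k+4\kappa)\bar m+2kh\,,\label{m}\\
\dot h&=(b-9)h+3(\ell-\kappa)(h-2\bar mk)+(6k-15\kappa)\bar m\,,\label{h}\\
\frac{dM^2}{dt}&=-6M^2+2(\theta-2\kappa)(M^2-\bar m^2)+2(h-2\bar mk)^2
+2(2\kappa-4k-5)\bar m^2.\label{M}
\end{align}

Suppose the Lagrangian is Eq.~(\ref{L0}) at a scale $Q_0$, with $n_f=0$.
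At that scale $\dot k=-1$, $\dot m=-\frac{38}3m$, $dM^2/dt=m^2$ and
$\dot V_4\neq0$. In particular $\dot b=-4$, so for $SU(N)$
\begin{equation}
\frac1{\alpha(Q)}=\frac1{\alpha_0}+\frac{7N}{3\pi}\ln\frac Q{Q_0}
-\frac{N^2\alpha_0}{4\pi^2}\ln^2\frac Q{Q_0}+\cdots.
\end{equation}
The last term is a leading logarithm, which is missed if Eq.~(\ref{ml})
is integrated with constant $b$.

We now write Eq.~(\ref{V4}) in components for $SU(N)$, where
$\sigma=4\kappa-\frac{20}3-\frac{4n_f}{3N}$. We use traceless Hermitian
matrices with $\tr t^at^b=\delta^{ab}$. This makes $C_A=2N$ and does not
affect $g^2C_A$. The general potential is
\begin{align}
V_4={}&\Big\{\frac a2\tr X^2X^2+\frac c4\tr X_iX_jX_iX_j
+\frac{u(\tr X^2)^2+v(\tr X_iX_j)^2}{4N}+(X\to Y)\Big\}\nonumber\\
&+p\tr X^2Y^2+\frac q2\tr X_iY_jX_iY_j
+\frac{y\tr X^2\tr Y^2+z(\tr X_iY_j)^2}{2N}\,,
\end{align}
with $X^2=X_iX_i$. Up to projection on traceless matrices, $\mathcal E$
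acts as
\begin{align*}
\mathcal E_{ij}\varphi={}&L_{ij}\varphi+\varphi L_{ji}
+(a-\kappa)(X_i\varphi X_j+X_j\varphi X_i)
+\delta_{ij}\big[(c+2\kappa)X_l\varphi X_l+qY_l\varphi Y_l\big]\\
&+\tfrac1N\big[v\varphi\tr X_iX_j+2uX_i\tr X_j\varphi+vX_j\tr X_i\varphi\big]\\
&+\tfrac1N\delta_{ij}\big[\varphi\,(u\tr X^2+y\tr Y^2)
+vX_l\tr X_l\varphi+zY_l\tr Y_l\varphi\big],\\
\mathcal E_{i\bar\jmath}\varphi={}&(pX_iY_j+qY_jX_i)\varphi
+\varphi(pY_jX_i+qX_iY_j)+p(X_i\varphi Y_j+Y_j\varphi X_i)\\
&+\tfrac1N\big[z\varphi\tr X_iY_j+2yX_i\tr Y_j\varphi+zY_j\tr X_i\varphi\big],
\end{align*}
where $L_{ij}=\delta_{ij}[(a-\kappa)X^2+pY^2]+aX_iX_j+(c+\kappa)X_jX_i$. The
part antisymmetric in $i,j$ gives
\begin{equation}
\ell=a-c+(2u-v)/N^2\,.
\end{equation}
We evaluate $\Tr\mathcal E^2$ with
$t^a_{\alpha\beta}t^a_{\gamma\delta}=\delta_{\alpha\delta}\delta_{\beta\gamma}
-\delta_{\alpha\beta}\delta_{\gamma\delta}/N$. The other terms of
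Eq.~(\ref{V4}) follow from $C_i^2=\tr X^2X^2-\tr X_iX_jX_iX_j$ and
\[
\Tr S_+S_-=2N\tr X^2Y^2+2\tr X^2\tr Y^2+4(\tr X_iY_j)^2,
\]
which also gives $\Tr S_\pm^2$. With $e=2a+c$, $\bar e=2p+q$ and
$\Delta=\frac43(\kappa-\frac32)^2$, the single trace couplings obey
\begin{align}
\dot a={}&(\sigma-6\kappa)a+6a^2+2ac+c^2+3p^2+2\kappa^2-2k^3-2\kappa+3\nonumber\\
&+N^{-2}\big[u(12a-8\kappa)+v(12a+4c-6\kappa)+6pz-9e^2-3\bar e^2\big],\nonumber\\
\dot c={}&\sigma c+4a(c+\kappa)-4\kappa(1-k)\nonumber\\
&+N^{-2}\big[u(12c+16\kappa)+v(8a+8c+12\kappa)+6qz-4e^2\big],\nonumber\\
\dot p={}&(\sigma-4\kappa+8a+2c)p+p^2+q^2+\Delta\label{single}\\
&+N^{-2}\big[4p(u+2v+2y)+z(8a+2c-4\kappa+2p+2q)-10e\bar e-2\bar e^2\big],\nonumber\\
\dot q={}&(\sigma+4p)q
+N^{-2}\big[4q(u+2v+2y)+z(4a+6c+8\kappa+4p)-4\bar e^2\big].\nonumber
\end{align}
The double trace terms are a quadratic form in the matrix
$\tr\phi_I\phi_J$, with eigenvalues $v$, $z$ and $d_\pm=v+3u\pm3y$ in units
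of $1/4N$. Each eigenvalue $d$ obeys
\begin{equation}
\dot d=\sigma d+d^2+4\tau d+2\tau^2+\Xi
+N^{-2}\big[\omega^2-2\omega d-d^2+2\nu d+\Upsilon\big],
\label{double}
\end{equation}
with the coefficients
\[
\begin{array}{c|cccc}
d&\tau&\omega&\nu&\Upsilon\\ \hline
v&a+c+\kappa&2e&2u+v&8uv+5v^2+3z^2\\
z&p+q&2\bar e&2y+z&4z(u+2v+y)\\
d_\pm&4a+c-2\kappa\pm3p&5e\pm3\bar e&2u+4v\pm3z&
\Upsilon_v+12u^2+3v^2\pm(12y^2+3z^2)
\end{array}
\]
\begin{align*}
\Xi_v&=2a^2+4ac+3c^2+3q^2+\kappa(4a+8c)+6\kappa^2-16\kappa+12\,,\\
\Xi_z&=2p^2+q(4a+6c+8\kappa)+4\Delta\,,\\
\Xi_\pm&=\Xi_v+6(a-\kappa)^2+18-24\kappa\pm6(p^2+\Delta)\,.
\end{align*}

\section{Asymptotically free trajectories}\label{af}
For canonically normalized fields the dimensionless couplings are $g$,
$gk$ and $g^2V_4$. They all vanish as $Q\to\infty$ if $k$ and $V_4$ sit at
a real solution of
\begin{equation}
\ell=k^2+k-1\,,\qquad\dot V_4=0\,,\qquad b>0\,.
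\label{ff}
\end{equation}
We prove that such solutions exist in three cases.

\paragraph{$SU(3)$ without quarks.}
For $N=3$ the identity $\tr\xi^4=\frac12(\tr\xi^2)^2$ shows that $V_4$
depends only on
\[
\lambda=\frac{a-c}3,\quad\rho=\frac{p-q}3,\quad
(u_1,v_1,y_1,z_1)=\frac19\Big(u+\frac e2,\;v+e,\;y+\frac{\bar e}2,\;z+\bar e\Big).
\]
Their beta functions may therefore be evaluated at $e=\bar e=0$. Put
$s=\lambda-\kappa$, $R=s^2+\frac32\rho^2-2\kappa+\frac32$ and
$\bar R=2\rho s+\frac12(\rho^2+\Delta)$. In terms of
$x=(k,\lambda,u_1,v_1,\rho,y_1,z_1)$, we must solve $f(x)=0$, where
$f_1=\dot k/k$ and $f_j=\dot x_j$ for $j>1$:
\begin{align*}
f_1={}&1-k-\kappa+3\lambda+2u_1-v_1\,,\\
f_2={}&\sigma\lambda+\tfrac13(14\lambda^2-10\kappa\lambda+2\kappa^2+2\kappa)
-2k^3+1+\rho^2\\
&+u_1(12\lambda-8\kappa)+v_1(4\lambda-6\kappa)+6\rho z_1\,,\\
f_3={}&(\sigma+8s)u_1+4sv_1+12\rho y_1+32u_1^2+24u_1v_1+3v_1^2
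+24y_1^2+6y_1z_1+\tfrac23R\,,\\
f_4={}&(\sigma-4s)v_1+15v_1^2+12u_1v_1+3z_1^2+\tfrac43R\,,\\
f_5={}&\sigma\rho+\tfrac13(4\rho s+13\rho^2+\Delta)
+4\rho(u_1+2v_1+2y_1)+z_1(4s-2\rho)\,,\\
f_6={}&(\sigma+8s+52u_1+24v_1)y_1+(4\rho+2z_1)(3u_1+v_1)
+4y_1^2+z_1^2+\tfrac23\bar R\,,\\
f_7={}&(\sigma-4\rho+4u_1+8v_1+8y_1)z_1+10z_1^2+\tfrac43\bar R\,.
\end{align*}
Substitution shows that every $|f_j|$ is below $10^{-5}$ at
\[
x_0=(1.16221,\;0.32274,\;0.11247,\;-0.319786,\;-0.013735,\;0.002549,\;0.018504).
\]
To see that an exact zero lies nearby, we use the norm
$\|x\|=\max(|x_1|,\dots,|x_4|,|x_5|/3,|x_6|/3,|x_7|/3)$ and the ball
$\|x-x_0\|\leq3\times10^{-5}$. The Jacobian at $x_0$, rounded to two
decimals, is
\[
J=\begin{pmatrix}
-3.32&3&2&-1&0&0&0\\
0.50&-2.68&-6.93&-6.81&0.08&0&-0.08\\
2.01&-1.75&-9.96&-3.33&0&0.07&0.02\\
-5.77&-1.46&-3.84&-5.40&-0.05&0&0.11\\
-0.57&0.06&-0.05&-0.11&-4.88&-0.11&-4.08\\
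-0.29&0&0.08&0.04&-1.31&-11.29&0.07\\
-0.36&-0.04&0.07&0.15&-2.83&0.15&-2.93
\end{pmatrix}.
\]
In the ball $\sum_l|\partial_j\partial_lf_i|<110$, so each entry of the true
Jacobian is within $0.015$ of that of $J$. The block diagonal matrix
\[
\Pi=\frac1{100}\left[
\begin{pmatrix}3&16&-3&-19\\34&1&12&-15\\-1&12&-17&-4\\-12&-26&12&9\end{pmatrix}
\oplus
\begin{pmatrix}-113&3&158\\14&-9&-20\\110&-4&-188\end{pmatrix}\right]
\]
satisfies $\|1-\Pi J\|<0.34$, so it is invertible, and
$\|\Pi\xi\|\leq1.01\max_j|\xi_j|$. The map $x\mapsto x-\Pi f(x)$ thus has
Lipschitz constant at most $0.34+1.01\times13\times0.015<0.6$ in the ball,
and it moves $x_0$ by less than $1.01\times10^{-5}$. It is a contraction
of the ball into itself, and its fixed point is a zero of $f$. Hence
there is a fixed flow with
\begin{equation}
k=1.16221\pm0.00003\,,\qquad b=5.368\pm0.001\,.
\label{su3}
\end{equation}

\paragraph{Large $N$ without quarks.}
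We first drop the $N^{-2}$ terms and set $q=0$, $c=a-\kappa-k+1$. Then
$\dot k=\dot q=0$, and
\begin{align}
\dot c/4&=a^2+(\kappa-k-\tfrac23)a-\kappa^2+\tfrac53(\kappa+k-1)\,,\nonumber\\
\dot a&=9a^2-(6\kappa+4k+\tfrac83)a+3\kappa^2-3\kappa-2k+4+3p^2\,,\\
\dot p&=p^2+(10a-2\kappa-2k-\tfrac{14}3)p+\Delta\,.\nonumber
\end{align}
Let $1.61\leq k\leq1.62$, so that $3.70<\sigma<3.84$ and $\Delta<1.69$. The
equation $\dot c=0$ has a simple root with $1.01<a<1.07$, and $\dot a=0$
then has a simple root with $0.85<p<1.03$. The quadratics~(\ref{double})
have discriminant $2(\sigma+2\tau)^2-\sigma^2-4\Xi$. This is positive for
$v$ and $d_\pm$, because $\Xi_v,\Xi_\pm<-14$ in this range. For $z$ it
equals $\sigma^2+8\sigma p-16\Delta$, which is also positive. We choose the
larger root of each. Finally $\partial\dot q/\partial q=\sigma+4p>0$.

All equations except $\dot p=0$ are now solved along a curve parametrized
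by $k$, and their Jacobian at fixed $k$ is block triangular and
invertible. By the implicit function theorem the curve persists for small
$N^{-2}$. At $k=1.61$ we have $(a,p)\simeq(1.0285,0.9453)$ and
$\dot p\simeq-0.15$. At $k=1.62$ we have $(a,p)\simeq(1.0594,0.9525)$ and
$\dot p\simeq+0.15$. These signs persist as well, so $\dot p$ vanishes in
between. For all sufficiently large $N$ there is thus a fixed flow with
\begin{equation}
1.61<k<1.62\,,\qquad7.85<b<7.92\,.
\label{largeN}
\end{equation}

\paragraph{$N\geq6$ with $5N$ quark flavors.}
Now $\sigma=4\kappa-\frac{40}3$. We use the Poincar\'e-Miranda theorem: a
continuous vector field on a box has a zero if each component is
non-negative on its own lower face and non-positive on its upper face.
We take $0.65\leq k\leq0.71$, and the intervals in the table below for the
other couplings. In this box
\begin{gather*}
-11.644<\sigma<-11.316,\qquad1.322<\Delta<1.549,\qquad0.079<\ell<0.212,\\
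-0.02<u<0.62,\qquad0.18<y<0.69,\qquad3u+v\leq2.5,\\
\tau_v\in[0.502,0.670],\quad\tau_z\in[0.1,0.155],\quad
\tau_+\in[-0.269,0.205],\quad\tau_-\in[-0.989,-0.515],\\
\Xi_v\in[5.55,6.67],\quad\Xi_z\in[5.30,6.31],\quad
\Xi_+\in[19.87,24.83],\quad\Xi_-\in[2.47,7.43].
\end{gather*}
Since $k^2+k-1$ equals $0.0725$ and $0.2141$ on the two $k$ faces, $\dot k$
has the required signs. For the other couplings we insert these ranges
in Eqs.~(\ref{single}) and (\ref{double}). In $\dot a$ and $\dot c$ we use
$1.784<2\kappa^2-2k^3-2\kappa+3<1.963$ and $0.584<4\kappa(1-k)<0.593$. On the
upper faces of $v$ and $d_+$ we use $3u+v\leq2.5$. In each entry, the
first number bounds the terms without $N^{-2}$, and the second bounds
the $N^{-2}$ term for all $N\geq6$.
\[
\begin{array}{c|c|l|l}
&\text{interval}&\text{on the lower face}&\text{on the upper face}\\ \hline
a&[0.12,\,0.155]&\dot a\geq0.17-0.13&\dot a\leq-0.02+0\\
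c&[-0.04,\,0.01]&\dot c\geq0.04+0&\dot c\leq-0.37+0.36\\
p&[0.10,\,0.14]&\dot p\geq0.08-0.04&\dot p\leq-0.12+0.05\\
q&[0,\,0.015]&\dot q\geq0+0&\dot q\leq-0.16+0.11\\
v&[0.65,\,1.05]&\dot v\geq0.21+0&\dot v\leq-0.39+0.38\\
z&[0.45,\,0.70]&\dot z\geq0.46+0&\dot z\leq-0.63+0.33\\
d_+&[1.8,\,4.3]&\dot d_+\geq0.35+0&\dot d_+\leq-1.72+1.68\\
d_-&[0.2,\,0.7]&\dot d_-\geq0.29-0.07&\dot d_-\leq-0.81+0.66
\end{array}
\]
All signs are as required. So for every $N\geq6$ there is a fixed flow with
\begin{equation}
0.65\leq k\leq0.71\,,\qquad b=2k^2-\tfrac23>0.17\,.
\label{quarks}
\end{equation}

On this flow $\sigma<0$, $\kappa<\frac34$ and $0<k<1$. The matrices $S_\pm$
are non-negative, so Eq.~(\ref{V4}) with $\dot V_4=0$ shows that $V_4>0$
for all $\phi\neq0$. The kinetic and magnetic terms combine into
$\frac12D\phi\cdot(1+k\mathcal J)D\phi$, which is non-negative because
$\mathcal J$ has eigenvalues $2$ and $-1$. The flow keeps $\bar m$ and $h$
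imaginary. The real part of the bosonic Euclidean action per unit volume
is therefore bounded below.

\paragraph{The mass.}
On any solution of Eq.~(\ref{ff}), Eqs.~(\ref{m}) and (\ref{h}) become
\begin{equation}
\frac d{dt}\begin{pmatrix}\bar m\\h\end{pmatrix}=
\begin{pmatrix}-(b+4k+4\kappa)&2k\\12k-21\kappa&b+3k-12\end{pmatrix}
\begin{pmatrix}\bar m\\h\end{pmatrix}.
\end{equation}
The trace of this matrix is $-12-k-4\kappa<0$. Its determinant is
\[
(b+4k+4\kappa)(12-3k-b)+6\kappa(7k-4)\,.
\]
Both terms are positive for Eqs.~(\ref{su3}) and (\ref{quarks}). For
Eq.~(\ref{largeN}) the first exceeds $-20$ and the second exceeds $110$.
So in all three cases both eigenvalues have negative real part. Since
$\alpha\propto e^{-2bt}$, the mass vanishes at least as fast as a positive
power of $\alpha$. For $SU(3)$ the eigenvalues are approximately $-7.245$
and $-11.32$, so that for generic initial values
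\begin{equation}
m(Q)\propto\alpha(Q)^{\delta}\quad\text{as }Q\to\infty\,,\qquad
\delta\simeq0.675\,.
\end{equation}

\section{Comments and conclusion}
Equations~(\ref{k})--(\ref{M}) extend the gauge beta function of
Ref.~\cite{ML} to all parameters of the model, and to any simple group.
They show that the model, once its counterterms are included, can be
asymptotically free in every coupling. On the two flows without quarks
$\alpha$ falls faster than Eq.~(\ref{ml}) predicts. On all three flows the
topological mass goes to zero at short distances, which answers for
these flows the question left open in Ref.~\cite{ML}.

Higher loops cannot remove these trajectories. In a mass independent
scheme which respects the symmetries of Sec.~\ref{model}, any finite
number of loops adds polynomial terms of order $\alpha$ to $\dot k$,
$\dot V_4$ and $\dot\alpha/\alpha$. A solution of Eq.~(\ref{ff}) is still a
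fixed point at $\alpha=0$, and the linearized flow has the eigenvalue
$-2b<0$ transverse to the surface $\alpha=0$. The stable manifold of the
fixed point therefore contains trajectories with $\alpha>0$.

The massive gluon requires one tuning. The transverse tree level
propagator of Eq.~(\ref{L}) at momentum $P$ is proportional to
$(P^2+M^2)/[P^2(P^2+M^2+m^2)]$, which has a massless pole unless $M=0$.
By Eq.~(\ref{M}), $M=0$ is not preserved by the flow, so it must be
imposed as a renormalization condition at low energy. This does not
affect our results, since $M^2$ enters no other beta function.

Our results concern perturbative Green functions on particular
trajectories. We have not classified all fixed flows, nor followed the
trajectory through $k=1$, $V=0$ to high energy. Positivity of $V_4$ is
claimed only for the flows with quarks. It fails for
Eq.~(\ref{su3}), where $u_1+v_1<0$. Finally, neither Eq.~(\ref{L0}) nor
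Eq.~(\ref{L}) has a vector gauge symmetry for $B$. There is thus no
conflict with the theorem of Henneaux et al.~\cite{nogo}, which excludes
power counting renormalizable non-Abelian models that keep this symmetry.
For the same reason we make no claim about unitarity, or about the models
in which an auxiliary vector field restores the
symmetry~\cite{HL,Lahiri}.

\end{document}
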